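\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\pa}{\mathbf{PA}}
\newcommand{\zfc}{\mathbf{ZFC}}
\newcommand{\is}{\mathbf{I\Sigma}_1}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\con}{\operatorname{Con}}
\newcommand{\rs}{\!\restriction\!}
\newcommand{\Acc}{\operatorname{Acc}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\coNP}{\mathbf{coNP}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\NE}{\mathbf{NE}}
\newcommand{\coNE}{\mathbf{coNE}}

\begin{document}

\title[Short Proofs for Every Consistency Statement]{Short Proofs for Every Consistency Statement, Infinitely Often}
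\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The formula $\con(\bS)\rs n$ asserts that the theory $\bS$ cannot derive a contradiction within $n$ symbols. Kraj\'i\v{c}ek and Pudl\'ak conjectured that no consistent theory $\bT$ has polynomial proofs of these formulas for all consistent~$\bS$, and Pudl\'ak conjectured that $\bT$ already fails for $\bS=\bT+\con(\bT)$. Assuming Lutz's hypothesis that $\NP$ does not have p-measure zero, we find a single true $\Pi_1$-sentence $\gamma$ such that $\is+\gamma$ has polynomial proofs of $\con(\bS)\rs n$ for \emph{every} consistent $\bS$ and infinitely many $n$. The polynomial does not depend on~$\bS$. Under the same hypothesis there is an infinitely often optimal propositional proof system. So the hypothesis refutes the almost everywhere form of the Kraj\'i\v{c}ek--Pudl\'ak conjecture, which underlies Ilango's effectively zero-knowledge proofs. Under a related hypothesis, which we verify relative to a random oracle, all sufficiently strong consistent theories satisfy Pudl\'ak's conjecture as stated, with an exponential lower bound at infinitely many other~$n$.
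\end{abstract}

\maketitle

\noindent By G\"odel's theorem, no consistent theory can vouch for the consistency of all other consistent theories. It is a long-standing problem whether this remains so when one only cares about contradictions of bounded length. Write $\con(\bS)\rs n$ for the assertion that no contradiction can be derived in $\bS$ within $n$ symbols. For consistent $\bS$ each instance can be proved by exhaustive search, at a cost that is exponential in $n$. One would like to know whether a fixed theory $\bT$ can do substantially better, for all $\bS$ at once.

The case $\bS=\bT$ is well understood. H.~Friedman and Pudl\'ak have shown that $\bT$-proofs of $\con(\bT)\rs n$ need $n^\varepsilon$ symbols, and Pudl\'ak has shown that polynomially many symbols suffice for the usual theories (see \cite{pudlak86,pudlak17}). For stronger $\bS$ the expectation is negative. Kraj\'i\v{c}ek and Pudl\'ak~\cite{kp89} conjecture that there is no consistent $\bT$ with polynomial proofs of $\con(\bS)\rs n$ for every consistent $\bS$. They show that this is equivalent to the non-existence of an optimal propositional proof system. According to a sharper conjecture of Pudl\'ak (\cite[Problem~1]{pudlak86}, called $\mathsf{CON}^{N+}$ in~\cite{pudlak17}),
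\begin{equation}\label{eq:pudlak}
\bT\text{ has no polynomial in $n$ proofs of }\con(\bT+\con(\bT))\rs n.
\end{equation}

Short proofs are known for some proper extensions of $\bT$. Hrube\v{s} has obtained them for an extension by a Rosser-style sentence (see \cite[Section~3]{pudlak17}). Freund and Pakhomov~\cite{fp20} have found a natural example: Peano arithmetic has polynomial proofs for the finite consistency of its extension by slow consistency. These extensions do not prove $\con(\bT)$, and Freund and Pakhomov show that their method cannot reach $\pa+\con(\pa)$. A recent discussion of this boundary can be found in~\cite{monroe26}. Short proofs for arbitrary $\bS$ have been derived from collapses that are considered unlikely, such as $\NE=\coNE$ and its doubly exponential analogue~\cite{kp89,kmt03}.

In this paper we derive short proofs for arbitrary $\bS$ from a \emph{hardness} assumption. We use Lutz's measure hypothesis~\cite{lutz97}, which says that $\NP$ does not have p-measure zero. It is a much studied strengthening of $\mathbf P\neq\NP$, and it holds relative to a random oracle~\cite{km96}. Under this hypothesis, Theorem~\ref{thm:main} provides a true $\Pi_1$-sentence $\gamma$, a constant $c$ and a set $Y\subseteq\mathbb N$ of upper density one such that every consistent theory $\bS$ satisfies
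\begin{equation}\label{eq:main}
\is+\gamma\vdash\con(\bS)\rs n\qquad\text{with at most $n^c$ symbols, for all large $n\in Y$.}
\end{equation}
Thus $\bS$ may be set theory with any consistent large cardinal axiom. It may also be $\bT+\con(\bT)$, where $\bT$ is any sound extension of $\is+\gamma$.

The conjectures above only deny that one polynomial works for all $n$. Their \emph{almost everywhere} forms say that the shortest proofs have length $n^{\omega(1)}$, so that each polynomial fails for all large $n$. Statement~(\ref{eq:main}) contradicts the almost everywhere form of both conjectures. The distinction matters in cryptography, where hardness is needed for all large values of the security parameter. In particular, Ilango~\cite{ilango25} constructs effectively zero-knowledge proofs from the assumption that there is no infinitely often optimal proof system (see also~\cite{krajicek26}). Theorem~\ref{thm:pps} shows that the measure hypothesis refutes this assumption. The assumption also fails relative to a random oracle. In the same way, Theorem~\ref{thm:tfnp} yields a total $\NP$ search problem that is complete on infinitely many input lengths.

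The idea is as follows. We fix a rapidly growing sequence of lengths, called levels. A proof of length polynomial in one level can examine all earlier levels by exhaustive search. An inconsistent theory can pass these examinations and then fail at the current level, but it can do so only once. Hence the levels at which this happens to some theory with a small index are rare. Recognizing them appears to require exponential time, but we only need to miss them, and a sufficiently random set in $\NP$ does so. The axiom $\gamma$ records this fact.

A nondeterministic version of the same axiom yields lower bounds. Under a hypothesis that we state in Section~\ref{sect:long} and verify relative to a random oracle, Theorem~\ref{thm:long} gives a true $\Pi_1$-sentence $\gamma^+$ such that every consistent $\bT\supseteq\is+\gamma^+$ satisfies~(\ref{eq:pudlak}). Indeed, for sound such $\bT$, the shortest proofs of $\con(\bT+\con(\bT))\rs n$ have polynomial length for infinitely many $n$ and length above $2^{n^\varepsilon}$ for infinitely many others.

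Let us indicate the origin of the ingredients. The observation that each machine can spoil only one interval is the basis of the gap theorem of Trakhtenbrot and Borodin (see~\cite{borodin72}). Cook and Kraj\'i\v{c}ek~\cite{ck07} obtain an optimal proof system by using one bit of advice to certify soundness; our random set replaces this advice at infinitely many lengths. The thin sets below are a form of Solovay's tests for randomness. Chen, Flum and M\"uller~\cite{cfm14} have previously applied the measure hypothesis to proof systems. They obtain a set in $\NE\setminus\NP$ that has an optimal one.

We stress that our main results are conditional, and that they leave (\ref{eq:pudlak}) open for $\pa$ itself. We do not know whether $\gamma$ can be chosen provable in $\pa$ or $\zfc$. So our results also leave open whether these particular theories have tautologies that are hard almost everywhere. Proposition~\ref{prop:barrier} shows that no relativizing argument can remove the hypothesis from Theorem~\ref{thm:pps}.

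\section{Preliminaries}\label{sect:prelim}

By a theory we mean a first-order theory in a finite language, given by a polynomial time algorithm that recognizes its axioms. Proofs are Hilbert-style derivations, written over a finite alphabet. The length of a proof is the number of its symbols. Numerals are written in binary, and we do not distinguish a number from its numeral. The formulas $\con(\bS)$ and $\con(\bS)\rs x$ are the natural formalizations based on the given algorithm. We fix a finite axiomatization of $\is$. If $\bT$ contains $\is$, in the sense that it proves these axioms, then proofs in $\is$ become proofs in $\bT$ at a constant additive cost.

Call a $\Sigma_1$-formula $\sigma(x_1,\dots,x_l)$ \emph{feasible} if it is the natural statement that a fixed nondeterministic machine with a polynomial clock accepts the unary input $(1^{x_1},\dots,1^{x_l})$, or if it is a conjunction of such statements. We need the following standard facts.

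\begin{lemma}\label{lem:feasible}
Let $\sigma(x_1,\dots,x_l)$ be feasible.
\begin{enumerate}
\item[(a)] There is a polynomial $p$ such that each true instance $\sigma(n_1,\dots,n_l)$ has an $\is$-proof of length at most $p(n_1+\dots+n_l)$. This statement is provable in~$\is$.
\item[(b)] If $\bS$ contains $\is$ and proves $\forall_{\vec x}\,\neg\sigma(\vec x)$, then there is a polynomial $q$ with natural coefficients such that
\begin{equation*}
\is\vdash\forall_{\vec x}\,(\con(\bS)\rs q(x_1+\dots+x_l)\rightarrow\neg\sigma(\vec x)).
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is formalized $\Sigma_1$-completeness with a length bound: one writes down an accepting computation and verifies it step by step (see \cite{pudlak86}, \cite[Section~6]{pudlak98} and \cite[Chapter~7]{buss86}). For (b) we argue in $\is$. If $\sigma(\vec x)$ holds, then (a) gives a proof of this instance of polynomial length. Combined with the fixed $\bS$-proofs of $\forall_{\vec x}\,\neg\sigma(\vec x)$ and of the axioms of $\is$, it yields a contradiction in $\bS$ of polynomial length.
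\end{proof}

We write $\E$ and $\NE$ for deterministic and nondeterministic time $2^{O(n)}$. To state the measure hypothesis, list the binary strings by length and then lexicographically, and identify a language with its characteristic sequence. A \emph{p-martingale} is a function $d$ from binary strings to non-negative rationals that is computable in polynomial time and satisfies $d(w)=(d(w0)+d(w1))/2$. It \emph{succeeds} on a language $L$ if it is unbounded on the initial segments of $L$. The \emph{measure hypothesis} asserts that no p-martingale succeeds on all languages in $\NP$. By interchanging $0$ and $1$ we see that the same then holds for $\coNP$.

Define
\begin{equation*}
s_0=1,\qquad s_{k+1}=2^{2^{s_k}}.
\end{equation*}
The numbers $s_k$ with $k\geq 1$ are called \emph{levels}. When we speak of the complexity of a set of levels, we always refer to their unary representations. A set $B$ of levels is \emph{thin} if
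\begin{equation*}
\sum_{s_k\in B}\frac1k<\infty.
\end{equation*}
A set $X$ of levels \emph{avoids} a complexity class if $X$ is infinite and has finite intersection with every thin set in that class. We abbreviate $r(k)=\lfloor\log_2k\rfloor+1$ and $p_k=2^{-r(k)}$. Note that $1/(2k)\leq p_k<1/k$ and $p_k\leq 1/2$.

All enumerations of machines will be indexed by $j\geq 1$. We assume that the $j$-th machine can be computed in time polynomial in $j$, and that each machine is listed infinitely often. In particular, $t$ steps of the $j$-th machine can be simulated in time polynomial in $j+t$.

\section{A Measure-Theoretic Approach to Finite Consistency}\label{sect:short}

The following proposition is the only place where the measure hypothesis is used directly.

\begin{proposition}\label{prop:avoid}
Under the measure hypothesis, some set in $\NP$ avoids $\E$, and so does some set in $\coNP$.
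\end{proposition}
\begin{proof}
Let $I_k$ consist of the first $r(k)$ strings of length $s_k^2$. For a language $L$ put
\begin{equation*}
X_L=\{s_k\mid I_k\subseteq L\}.
\end{equation*}
If $L$ lies in $\NP$ or in $\coNP$, then so does $X_L$. It is therefore enough to construct a p-martingale that succeeds on every $L$ for which $X_L$ does not avoid $\E$.

Let $\pi_k(w)$ be the probability of $I_k\subseteq L$ when $L$ is a uniformly random extension of $w$. For a sequence of stakes $c_k\in\{-1/2,0,1\}$ consider
\begin{equation}\label{eq:martingale}
\prod_{k\geq 1}\bigl(1+c_k\cdot(\pi_k(w)-p_k)\bigr).
\end{equation}
The $k$-th factor equals $1$ until $w$ reaches $I_k$, and it is always at least $1/2$. Each factor satisfies the martingale equation, and each bit of $w$ affects at most one factor. So the product satisfies the martingale equation as well.

Let $d_0$ be the product (\ref{eq:martingale}) with $c_k=-1/2$ for all $k$. If $X_L$ is finite, then almost all factors have final value $1+p_k/2$ along $L$. Since $\sum_kp_k$ diverges, $d_0$ succeeds on~$L$.

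For $j\geq 1$ let $d_j$ be the product in which $c_k=1$ if $k\geq j$ and the $j$-th deterministic machine accepts $1^{s_k}$ within $2^{s_k^2}$ steps, and $c_k=0$ otherwise. Suppose that this machine decides a thin set $B$ in time $2^{O(n)}$. For large $k$ we then have $c_k=1$ precisely if $s_k\in B$. For such a level in $B$, the final value of the $k$-th factor is $1-p_k$ if $s_k\notin X_L$, and it is $2-p_k\geq 2(1-p_k)$ if $s_k\in X_L$. As $B$ is thin we have $\prod_{s_k\in B}(1-p_k)>0$. So $d_j$ succeeds on $L$ whenever $X_L\cap B$ is infinite.

It remains to compute $d=\sum_{j\geq 0}2^{-j}d_j$ in polynomial time. If $w$ reaches no block $I_k$ then $d(w)=2$. Otherwise let $I_K$ be the last block that it reaches, so that $|w|\geq 2^{s_K^2}$. For $j>K$ we have $d_j(w)=1$, and hence
\begin{equation*}
d(w)=2^{-K}+\sum_{j\leq K}2^{-j}d_j(w).
\end{equation*}
The stakes in this expression can be found by simulating at most $K^2$ computations, each for at most $|w|$ steps.
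\end{proof}

Next we describe the thin sets that we want to avoid. For a relation $C(j,k)$ on the positive integers put
\begin{align*}
C^<(j,k)\ &:\Leftrightarrow\ j^2\leq k\text{ and $C(j,i)$ holds for all $i$ with }j^2\leq i<k,\\
B_C\ &:=\ \{s_k\mid\text{there is a $j$ with $C^<(j,k)$ and not $C(j,k)$}\}.
\end{align*}
One may think of $C(j,\cdot)$ as a series of examinations that begins at $s_{j^2}$. Then $B_C$ collects the levels at which some series is failed for the first time. If $X$ is disjoint from $B_C$, then we have
\begin{equation}\label{eq:gap}
C^<(j,k)\text{ and }s_k\in X\quad\Longrightarrow\quad C(j,k).
\end{equation}
The point is that the premise is much easier to verify than the conclusion:

\begin{lemma}\label{lem:gap}
The set $B_C$ is thin. If $C(j,k)$ can be decided in time $2^{O(s_k)}$ for $j\leq k$, then $C^<(j,k)$ can be decided in time polynomial in $j+s_k$, and $B_C$ lies in $\E$.
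\end{lemma}
\begin{proof}
Each $j$ contributes at most one level $s_k$ to $B_C$, and this level satisfies $k\geq j^2$. Hence $\sum_{s_k\in B_C}1/k\leq\sum_j1/j^2$. To decide $C^<(j,k)$ for $j^2\leq k$ we make fewer than $k$ evaluations of $C$. Each takes time $2^{O(s_{k-1})}$, and $2^{s_{k-1}}=\log_2s_k$. To decide whether $s_k\in B_C$ we try all $j\leq\sqrt k$.
\end{proof}

If $X$ avoids a class that contains $B_C$, then we can delete finitely many levels from $X$ to make it disjoint from $B_C$. This affects neither the infinity of $X$ nor its membership in $\NP$ or $\coNP$.

We now turn (\ref{eq:gap}) into an axiom. Let $M_1,M_2,\dots$ enumerate the deterministic machines, and put
\begin{equation*}
\Acc(j,k)\ :\Leftrightarrow\ \text{$M_j$ accepts $1^{s_k}$ within $2^{s_k}$ steps}.
\end{equation*}
Suppose that some set in $\NP$ avoids $\E$. By Lemma~\ref{lem:gap} there is an infinite set $X\in\NP$ of levels that is disjoint from $B_{\Acc}$. Let $\xi(x)$ be a feasible formula that defines $X$. The lemma also gives a feasible formula $\sigma(j,x)$ which holds precisely if $x$ is a level $s_k$ with $\Acc^<(j,k)$. Finally, let $\acc(j,x)$ say that $M_j$ accepts $1^x$ within $2^x$ steps. This is $\Delta_1$ in $\is$, and we write it in $\Pi_1$-form. The \emph{gap axiom} is the $\Pi_1$-sentence
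\begin{equation*}
\gamma\ \equiv\ \forall_{j,x}\,(\sigma(j,x)\land\xi(x)\rightarrow\acc(j,x)).
\end{equation*}
It is true by (\ref{eq:gap}). Here is the main result of the paper:

\begin{theorem}\label{thm:main}
Assume the measure hypothesis, or merely that some set in $\NP$ avoids~$\E$. Then there are a true $\Pi_1$-sentence $\gamma$, a constant $c$ and a set $Y\subseteq\mathbb N$ of upper density one with the following property. For every consistent theory $\bS$ and all but finitely many $m\in Y$ we have
\begin{equation*}
\is+\gamma\vdash\con(\bS)\rs m,
\end{equation*}
with a proof of length at most $m^c$. The same holds with $\forall_{y<2^m}\,\delta(y)$ in place of $\con(\bS)\rs m$, for every $\Delta_0$-formula $\delta$ such that $\forall_y\,\delta(y)$ is true.
\end{theorem}
\begin{proof}
Take $X$ and $\gamma$ as above, and set
\begin{equation*}
Y=\{m\mid m^2\leq n\leq m^4\text{ for some }n\in X\}.
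\end{equation*}
Since $X$ is infinite, $Y$ has upper density one. Let $p$ be a monotone polynomial as in Lemma~\ref{lem:feasible}(a) for the formula $\sigma(j,x)\land\xi(x)$. None of these choices involves $\bS$.

Given a consistent theory $\bS$, let $M$ be the following machine. On input $1^n$ it goes through all strings of at most $\sqrt n$ symbols, and it accepts if none of them is an $\bS$-proof of a contradiction. As $\bS$ is consistent, $M$ accepts every $1^n$, and it does so in time $2^{O(\sqrt n)}$. Choose an index $j$ with $M_j=M$ that is so large that the running time is at most $2^n$ for all $n\geq s_{j^2}$. Then $\Acc(j,k)$ holds for all $k\geq j^2$. Consequently $\Acc^<(j,k)$ holds for all these $k$ as well. By the description of $M$ we have
\begin{equation}\label{eq:correct}
\is\vdash\forall_{x,y}\,(\acc(j,x)\land y^2\leq x\rightarrow\con(\bS)\rs y).
\end{equation}

Now let $m\in Y$ be large, and pick $n=s_k\in X$ with $m^2\leq n\leq m^4$. Since $m$ is large we have $k\geq j^2$. So $\sigma(j,n)\land\xi(n)$ is true. In view of $j\leq n$ it has an $\is$-proof of length at most $p(2n)$. An instance of $\gamma$ yields $\acc(j,n)$. We then verify $m^2\leq n$ by binary arithmetic and use (\ref{eq:correct}) to conclude $\con(\bS)\rs m$.

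The steps after the proof of $\sigma(j,n)\land\xi(n)$ take a number of symbols that is polynomial in $\log n$, for a polynomial that depends on $\bS$. For large $m$ this number is below $m$. So the whole proof has length at most $p(2m^4)+m$, which is bounded by $m^c$ for a constant $c$ that only depends on $p$.

For the last claim, let $M$ check $\delta(y)$ for all $y<2^{\lfloor\sqrt n\rfloor}$ instead. This also takes time $2^{O(\sqrt n)}$, and the rest of the argument is unchanged.
\end{proof}

The lower bound of Friedman and Pudl\'ak, applied to $\bS=\is+\gamma$, shows that the length bound is optimal up to the value of $c$. To see why there is no conflict with G\"odel's theorem, note that $\gamma$ supplies the induction step only at the levels in~$X$. Each of our proofs establishes its own premise $\sigma(j,n)$ by a computation, and we needed the consistency of $\bS$ to know that this computation succeeds.

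For the theories in Pudl\'ak's conjecture we obtain the following:

\begin{corollary}\label{cor:cone}
Assume the measure hypothesis, and let $\gamma$, $c$ and $Y$ be as in the theorem. If $\bT$ contains $\is+\gamma$ and $\bT+\con(\bT)$ is consistent, then $\bT$ proves $\con(\bT+\con(\bT))\rs m$ with at most $m^{c+1}$ symbols, for all large $m\in Y$.
\end{corollary}
\begin{proof}
Apply the theorem to $\bS=\bT+\con(\bT)$, and prefix the resulting proofs with fixed $\bT$-proofs of the axioms of $\is+\gamma$.
\end{proof}

\section{Infinitely Often Optimal Proof Systems}\label{sect:pps}

Following Cook and Reckhow~\cite{cr79}, a propositional proof system is a polynomial time function $P$ whose range is the set of tautologies. If $P(w)=\tau$ then $w$ is called a $P$-proof of $\tau$. We say that $P$ is \emph{infinitely often optimal} if the following holds for every polynomial time function $Q$ whose values are tautologies: There is a constant $c$ such that, for infinitely many $m$, all formulas $Q(w)$ with $|w|\leq m$ have $P$-proofs of length at most $m^c$.

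Such a system simulates any other proof system at infinitely many lengths. It also has polynomial proofs for infinitely many members of any sequence of tautologies $\tau_m$ that can be constructed in time polynomial in $m$, as one sees by taking $Q(w)=\tau_{|w|}$. So no such sequence requires $P$-proofs of length $m^{\omega(1)}$.

\begin{theorem}\label{thm:pps}
Assume the measure hypothesis, or merely that some set in $\NP$ avoids~$\E$. Then there is an infinitely often optimal propositional proof system.
\end{theorem}
\begin{proof}
Let $Q_1,Q_2,\dots$ enumerate the deterministic machines with an output tape. Let $C(j,k)$ say that, whenever $Q_j$ halts within $s_k$ steps on an input of length at most $s_k$, its output is a tautology. These outputs have length at most $s_k$, so Lemma~\ref{lem:gap} applies. Fix an infinite set $X\in\NP$ of levels that is disjoint from $B_C$, together with a nondeterministic polynomial time machine for $X$.

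On input $(1^{s_k},1^j,w,u)$ the function $P$ checks the following conditions:
\begin{enumerate}
\item[(i)] The relation $C^<(j,k)$ holds.
\item[(ii)] The string $u$ is an accepting computation that witnesses $s_k\in X$.
\item[(iii)] We have $|w|\leq s_k$, and $Q_j$ halts on $w$ within $s_k$ steps.
\end{enumerate}
If they are satisfied, $P$ outputs $Q_j(w)$. On all other inputs it outputs a fixed tautology. By Lemma~\ref{lem:gap} this takes polynomial time. By (\ref{eq:gap}) conditions (i) and (ii) imply $C(j,k)$, so all values of $P$ are tautologies.

Suppose that $Q_j$ only outputs tautologies and runs in time $t(|w|)$, where $t$ is a strictly increasing polynomial with $t(m)\geq m$. Then (i) holds for all $k\geq j^2$. For each large $s_k\in X$ let $m$ be the number with $t(m)\leq s_k<t(m+1)$. Every $w$ with $|w|\leq m$ satisfies (iii). So $Q_j(w)$ has a $P$-proof whose length is polynomial in $s_k$, and hence polynomial in $m$. Since $X$ is infinite we obtain infinitely many such $m$. Applying this to any one proof system $Q_j$, we also see that every tautology lies in the range of $P$.
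\end{proof}

The proof needs far less than the measure hypothesis. A failure of $C(j,k)$ has a witness of polynomial length, so the thin set $B_C$ lies in $\NP$. This is the only set that has to be avoided. We thus have an unconditional statement:

\begin{corollary}
If there is no infinitely often optimal proof system, then there is a single thin set in $\NP$ that meets every infinite $\NP$ set of levels.
\end{corollary}

Another central conjecture in \cite{pudlak17} says that there is no complete problem among the total $\NP$ search problems. Its almost everywhere form fails for the dual reason.

\begin{theorem}\label{thm:tfnp}
Under the measure hypothesis there is a total $\NP$ search problem $U$ with the following property. Every total $\NP$ search problem has a polynomial time many-one reduction to $U$ that is correct on all instances of length $m$, for infinitely many $m$.
\end{theorem}
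\begin{proof}
Enumerate the pairs of a deterministic machine and a bound $t_j(m)=(m+2)^{a_j}$ with $a_j\geq 1$. Call $y$ an $R_j$-solution of $x$ if $|y|\leq t_j(|x|)$ and the $j$-th machine accepts $(x,y)$ within $t_j(|x|)$ steps. Every $\NP$ search problem has the form~$R_j$. Let $C(j,k)$ say that each $x$ with $t_j(|x|)\leq s_k$ has an $R_j$-solution. Lemma~\ref{lem:gap} applies, and Proposition~\ref{prop:avoid} gives an infinite set $X\in\coNP$ of levels that is disjoint from $B_C$.

The proper instances of $U$ are the triples $(1^{s_k},1^j,x)$ with $C^<(j,k)$ and $t_j(|x|)\leq s_k$. They can be recognized in polynomial time, and all other strings receive a trivial solution. A solution of a proper instance is either an $R_j$-solution of $x$ or a witness for $s_k\notin X$. If there is no solution of the second kind, then (\ref{eq:gap}) provides one of the first kind. So $U$ is total.

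Let $R_j$ be total, so that $C^<(j,k)$ holds for all $k\geq j^2$. Map an instance $x$ of length $m$ to $(1^n,1^j,x)$, where $n$ is the largest level below $t_j(m+1)$, if there is one. For each large $s_k\in X$ consider the $m$ with $t_j(m)\leq s_k<t_j(m+1)$. For this $m$ we have $n=s_k$. Hence every $x$ of length $m$ is mapped to a proper instance, all of whose solutions are $R_j$-solutions of $x$.
\end{proof}

\section{Long Proofs of Finite Consistency}\label{sect:long}

It is natural to ask whether Theorem~\ref{thm:main} extends to all $m$. In this section we show that the same mechanism produces lower bounds, under the hypothesis
\begin{equation}\label{eq:strong}
\text{some set in $\NP$ avoids $\coNE$.}
\end{equation}
This is not a standard assumption, and we do not derive it from the measure hypothesis. Our evidence for it is Proposition~\ref{prop:random} below.

From now on, let $M_1,M_2,\dots$ enumerate the nondeterministic machines with at most two choices in each step. Define $\Acc$ and $\acc$ as before, with respect to this enumeration. For $i<k$ we can decide $\Acc(j,i)$ by trying at most $2^{2^{s_i}}\leq s_k$ computation paths. So $\Acc^<(j,k)$ is still decidable in time polynomial in $j+s_k$. To verify $s_k\notin B_{\Acc}$ it suffices to guess a computation that witnesses $\Acc(j,k)$, for each $j$ with $\Acc^<(j,k)$. Thus the thin set $B_{\Acc}$ lies in $\coNE$.

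Assuming (\ref{eq:strong}), fix an infinite set $X\in\NP$ of levels that is disjoint from $B_{\Acc}$. Choose feasible formulas $\xi$ and $\sigma$ as in Section~\ref{sect:short}, and write $\gamma^+$ for the resulting gap axiom. It is again a true $\Pi_1$-sentence. For a nondeterministic machine $M$ put
\begin{equation*}
R_M=\{s_k\mid\Acc^<(j,k)\text{ for some $j$ with }M_j=M\}.
\end{equation*}
From $M$ we can compute a polynomial time algorithm for $R_M$. The next lemma plays the role that direct diagonalization plays in Messner's~\cite{messner99} proof that $\coNE$-hard sets have no optimal proof systems.

\begin{lemma}\label{lem:productive}
Suppose that $M$ accepts no input $1^n$ with $n\in X$. Then $R_M$ is disjoint from $X$, and there are infinitely many $n\in R_M$ such that $M$ does not accept $1^n$ within $2^n$ steps.
\end{lemma}
\begin{proof}
By (\ref{eq:gap}) the machine would accept any level in $R_M\cap X$, so there is none. Now let $j$ be an index of $M$. As $X$ is infinite, $\Acc(j,k)$ fails for some $k\geq j^2$. The least such $k$ satisfies $\Acc^<(j,k)$, so that $s_k\in R_M$. Since $j$ can be taken arbitrarily large, we get infinitely many such levels.
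\end{proof}

If $M$ searches for proofs in $\bT$, then the assumption of the lemma follows from $\con(\bT)$. This leads to Pudl\'ak's conjecture:

\begin{theorem}\label{thm:long}
Assume (\ref{eq:strong}). Let $\bT$ be a consistent theory that contains $\is$, and let $\bS$ contain $\is+\gamma^++\con(\bT)$. Then there is an $\varepsilon>0$ such that, for infinitely many $m$, the formula $\con(\bS)\rs m$ has no $\bT$-proof of length at most $2^{m^\varepsilon}$.
\end{theorem}
\begin{proof}
On input $1^n$ let $M$ guess a string of at most $2^{\lfloor\sqrt n\rfloor}$ symbols and accept if it is a $\bT$-proof of $\neg\xi(n)$. For large $n$ this takes at most $2^n$ steps. If $\xi(n)$ is true then $\bT$ proves it, by Lemma~\ref{lem:feasible}(a). As $\bT$ is consistent, $M$ accepts no element of $X$.

Let $\iota(j)$ be a feasible formula that expresses $M_j=M$. Since Lemma~\ref{lem:feasible}(a) is provable in $\is$, the argument just given shows
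\begin{equation*}
\is+\con(\bT)\vdash\forall_{j,x}\,(\iota(j)\land\xi(x)\rightarrow\neg\acc(j,x)).
\end{equation*}
Together with $\gamma^+$ we get $\bS\vdash\forall_{j,x}\,\neg(\iota(j)\land\sigma(j,x)\land\xi(x))$. Lemma~\ref{lem:feasible}(b) yields a polynomial $q$, which we may take to be strictly increasing, with
\begin{equation}\label{eq:transfer}
\is\vdash\forall_x\forall_{j\leq x}\,(\con(\bS)\rs q(2x)\land\iota(j)\land\sigma(j,x)\rightarrow\neg\xi(x)).
\end{equation}

For $n\in R_M$ there is a $j\leq n$ such that $\iota(j)\land\sigma(j,n)$ is true. This sentence has an $\is$-proof of length polynomial in $n$. So by (\ref{eq:transfer}), a $\bT$-proof of $\con(\bS)\rs q(2n)$ of length $\ell$ can be extended to a $\bT$-proof of $\neg\xi(n)$ of length $\ell+n^{O(1)}$. By Lemma~\ref{lem:productive} there are infinitely many $n\in R_M$ for which $\neg\xi(n)$ has no $\bT$-proof of length at most $2^{\lfloor\sqrt n\rfloor}$. For these $n$ we obtain $\ell>2^{\lfloor\sqrt n\rfloor}-n^{O(1)}$. The claim follows with $m=q(2n)$ and $\varepsilon=1/(3\deg q)$.
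\end{proof}

Combining the two bounds, we see that the proof lengths oscillate:

\begin{corollary}
Assume (\ref{eq:strong}). Then every consistent theory $\bT$ that contains $\is+\gamma^+$ satisfies Pudl\'ak's conjecture (\ref{eq:pudlak}). If $\bT+\con(\bT)$ is consistent as well, then the shortest $\bT$-proof of $\con(\bT+\con(\bT))\rs m$ has length at most $m^c$ for infinitely many $m$, and length above $2^{m^\varepsilon}$ for infinitely many $m$, for suitable $c,\varepsilon>0$.
\end{corollary}
\begin{proof}
The lower bound is Theorem~\ref{thm:long} for $\bS=\bT+\con(\bT)$. Our new enumeration includes the deterministic machines. So the proof of Theorem~\ref{thm:main} applies to $\gamma^+$ and gives the upper bound.
\end{proof}

We now test the hypothesis against a random oracle $A$, which contains each string independently with probability $1/2$. We use L\'evy's form of the Borel--Cantelli lemma: If the random variables $Z_k\in[0,1]$ are adapted to a filtration $(\mathcal F_k)$, then almost surely the series $\sum_kZ_k$ and $\sum_k\mathbb E[Z_k\mid\mathcal F_{k-1}]$ both converge or both diverge. This holds because the difference of the partial sums is a martingale with bounded increments, which almost surely converges or is unbounded in both directions \cite[Theorem~4.3.1]{durrett19}.

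\begin{proposition}\label{prop:random}
With probability one, (\ref{eq:strong}) holds relative to $A$.
\end{proposition}
\begin{proof}
Write $\ell_k=s_k^2$. For $u\in\{0,1\}^{\ell_k}$ let $W_u$ consist of the strings $uv$, where $v$ is one of the first $\ell_k+r(k)$ strings of length $\ell_k$. The sets $W_u$ are pairwise disjoint, and $W_u\subseteq A$ has probability $2^{-\ell_k}p_k$. Let $G_k$ be the event that $W_u\subseteq A$ for some $u\in\{0,1\}^{\ell_k}$. The set $X$ of all levels $s_k$ for which $G_k$ occurs lies in $\NP^A$. The events $G_k$ are independent and have probability at least $1-e^{-p_k}\geq p_k/2$. So $X$ is almost surely infinite.

Fix a nondeterministic oracle machine $N$ with clock $2^{cn}$, where $c\geq 1$. Let $E_k$ be the event that $N^A$ does not accept $1^{s_k}$. As there are only countably many machines, it suffices to show that almost surely
\begin{equation}\label{eq:goal}
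\sum_kp_k\cdot 1_{E_k}<\infty\quad\Longrightarrow\quad\sum_k1_{E_k\cap G_k}<\infty.
\end{equation}
Let $\mathcal F_k$ be generated by the restriction of $A$ to strings of length at most $2^{cs_k}$. For large $k$ we have $2^{cs_{k-1}}<2\ell_k\leq 2^{cs_k}$. So $E_k$ and $G_k$ belong to $\mathcal F_k$, while the bits of $A$ on the sets $W_u$ with $|u|=\ell_k$ are independent of $\mathcal F_{k-1}$.

Write $\Pr'$ for probability conditional on $\mathcal F_{k-1}$. Conditioning further on $W_u\subseteq A$ has the same effect as replacing $A$ by $A\cup W_u$. Hence
\begin{equation*}
{\Pr}'[E_k\cap G_k]\leq p_k\cdot2^{-\ell_k}\sum_{|u|=\ell_k}{\Pr}'[N^{A\cup W_u}\text{ does not accept }1^{s_k}].
\end{equation*}
If $N^A$ accepts $1^{s_k}$, fix an accepting path. It queries at most $2^{cs_k}$ of the sets $W_u$, and for all other $u$ it remains an accepting path relative to $A\cup W_u$. Therefore
\begin{equation*}
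{\Pr}'[E_k\cap G_k]\leq p_k\cdot{\Pr}'[E_k]+2^{cs_k-\ell_k}.
\end{equation*}
The last terms have a finite sum. We obtain (\ref{eq:goal}) by applying L\'evy's lemma first to $Z_k=p_k\cdot1_{E_k}$ and then to $Z_k=1_{E_k\cap G_k}$.
\end{proof}

The propositional counterpart of (\ref{eq:pudlak}) is Khaniki's~\cite{khaniki24} conjecture that there is a \emph{recursive jump operator}. This is an algorithm that transforms each proof system $P$ into a proof system that $P$ does not simulate. Egidy~\cite{egidy26} has constructed an oracle relative to which there is no such operator, even though there is no optimal proof system. For a random oracle we get the following picture. As usual, relativized tautologies may contain oracle gates.

\begin{corollary}\label{cor:jump}
Under (\ref{eq:strong}) there is an infinitely often optimal proof system, and there is a recursive jump operator. Both also exist relative to a random oracle, with probability one.
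\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{thm:pps}, since $\E\subseteq\coNE$. For the second, the Cook--Levin theorem gives formulas $\tau_n$, constructible in time polynomial in $n$, such that $\tau_n$ is a tautology precisely if $n\notin X$. Given $P$, let $M$ be the machine that guesses and checks a $P$-proof of $\tau_n$ of length at most $2^{\lfloor\sqrt n\rfloor}$. It accepts no element of~$X$. Define $P'(0w)=P(w)$ and $P'(1^n)=\tau_n$ for $n\in R_M$, and let $P'$ output a fixed tautology otherwise. A polynomial time algorithm for $P'$ can be computed from one for~$P$. By Lemma~\ref{lem:productive} this is a proof system, and infinitely many $\tau_n$ with $n\in R_M$ have no $P$-proof of length at most $2^{\lfloor\sqrt n\rfloor}$.

This argument and the proof of Theorem~\ref{thm:pps} remain valid when all machines have access to an oracle. So the last claim follows from Proposition~\ref{prop:random}.
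\end{proof}

Finally, we explain why Theorem~\ref{thm:pps} has a hypothesis. The argument is the usual diagonalization against optimal proof systems (cf.~\cite{bffm00}).

\begin{proposition}\label{prop:barrier}
Relative to some oracle there is no infinitely often optimal proof system.
\end{proposition}
\begin{proof}
Let $P_1,P_2,\dots$ be the oracle machines with an output tape and a polynomial clock. Let $\tau_{j,n}$ express that the oracle contains no string $1^j0u$ with $|u|=n$. We build the oracle by finite initial segments. Once an index $j$ has been frozen, no further strings $1^j0u$ may be added. At stage $j$ we ask whether some permitted finite extension forces $P_j$ to output a non-tautology on some input. If so, we take it. Otherwise we freeze $j$. In either case we then extend the segment by a zero.

If $P_j$ is a proof system relative to the resulting oracle, then $j$ was frozen. So $\tau_{j,n}$ is a tautology for all large $n$. Suppose that, for such an $n$, it has a $P_j$-proof whose verification makes fewer than $2^n$ queries. Add an unqueried string $1^j0u$ with $|u|=n$ to the oracle. A long initial segment of the result would have been a suitable extension at stage~$j$, which is impossible. Thus the formulas $\tau_{j,n}$ require $P_j$-proofs of length $2^{\Omega(n)}$.
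\end{proof}

Our theorems apply to every theory that proves a gap axiom, and the hypotheses were only needed to make such an axiom true. This suggests the following problem:

\begin{question}
Is there an infinite set $X\in\NP$ of levels whose gap axiom is provable in $\pa$? A positive answer for $\gamma$ would give $\pa$ polynomial proofs of $\con(\bS)\rs n$ for every consistent $\bS$ and infinitely many $n$. A positive answer for $\gamma^+$ would, in addition, establish Pudl\'ak's conjecture for all consistent extensions of $\pa$.
\end{question}

\end{document}
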